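# Sum Rules for Preheating in Derivatively-Coupled Inflation Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the production of gauge fields by a homogeneous inflaton with an axion-like coupling $1/F$ of arbitrary strength. The photon spectrum obeys exact sum rules. In particular, the momentum integral of $\ln(1+n_k)$ equals its lowest-order perturbative value, and without back-reaction it is fixed by $F$ and the expansion history. We derive upper and lower bounds on the efficiency of preheating for every non-negative potential with curvature at most $m^2$. If $F>0.62\,M_{\rm Pl}$, the energy density of the amplified modes stays below an explicit multiple of $m^4$ at all times. At strong coupling, the sum rule shows that interference between successive instabilities cannot lower the leading growth exponent. This determines the critical coupling for preheating in the limit $m/M_{\rm Pl}\to0$. For any potential with a quadratic minimum, the critical value of $M_{\rm Pl}/F$ is asymptotically at most $\ln(M_{\rm Pl}/m)/\sqrt6$.

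## I. Introduction

Inflation leaves the universe cold and empty, with its energy stored in a nearly homogeneous scalar field. The oscillations of this field can amplify matter fluctuations exponentially, a process known as *preheating* [1]. Whether they do so depends on how the inflaton couples to matter. If an approximate shift symmetry protects the inflaton potential [2], the leading couplings involve derivatives, and the simplest is the axion-like coupling to a gauge field, suppressed by a scale $F$.

Armendariz-Picon, Trodden and West [3] examined preheating through derivative couplings and concluded that it is ineffective when $F$ is close to the reduced Planck mass $M\equiv M_{\rm Pl}$. For gauge fields, their evidence was a narrow-band estimate and the numerical evolution of individual modes in a quadratic potential. Larger couplings behave differently, because one helicity suffers a strong tachyonic instability [4]. Lattice simulations later showed that preheating can then be complete [5, 6, 7]. The threshold is $M/F\approx9$ for a quadratic potential, and a number of other potentials have been simulated [7]. Recent work has concentrated on strong back-reaction [8].

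These results are obtained one potential at a time. The analytic formulae that accompany them assume a narrow resonance, a constant rolling speed, or the WKB approximation, and none of these is controlled at the end of inflation for intermediate couplings. Our aim is to obtain results that need no such assumption. The central one is the identity

$$
\sum_{\pm}\int_0^\infty dk\,\ln\left(1+n_k^\pm\right)=\frac{\pi}{4F^2}\int a\,\dot\phi^2\,dt , \tag{1}
$$

which holds for any coupling and any homogeneous trajectory, including one shaped by back-reaction. With it and two companion identities we bound particle production from below and find the exact growth exponent at strong coupling. We also turn the gauge-field conclusion of [3] into an explicit bound that is independent of the shape of the potential.

Two of our tools come from elsewhere. The sum rules are trace formulae of the kind familiar in inverse scattering [9]. The closest cosmological application we know of is by Ageeva and Stepanov [10], who use Korteweg–de Vries invariants to bound graviton production. The gauge field requires a different scattering problem, since its effective mass depends on momentum. Our upper bounds start from an inequality of Visser and Boonserm [11]. To our knowledge, the sum rules have not been stated for gauge-field production before, and the consequences we draw are new.

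In the next section we set up the model and review the standard approximations. In Section III we derive the sum rules and study weak, intermediate and strong couplings in turn. We conclude in Section IV.

## II. Parametric Resonance in Axion-Like Models

We consider a pseudoscalar inflaton with a smooth potential, coupled to a $U(1)$ gauge field with field strength $A_{\mu\nu}$,

$$
{\cal L}=-\frac12(\partial\phi)^2-V(\phi)-\frac14A^{\mu\nu}A_{\mu\nu}-\frac{\phi}{4F}\tilde A^{\mu\nu}A_{\mu\nu},\qquad g\equiv\frac MF . \tag{2}
$$

The inflaton is homogeneous and the universe is spatially flat. Dots and primes denote derivatives with respect to cosmic time $t$ and conformal time $\eta$, and $N=\ln a$. The inflaton is released from rest at a time $\eta_0$, which may lie arbitrarily deep in inflation, with the gauge field in its vacuum.

The two helicities obey $A_\pm''+(k^2\mp k\phi'/F)A_\pm=0$. It is useful to let $k$ take both signs, with $k<0$ labelling negative helicity. Both equations then read

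$$
A''+QA=0,\qquad Q=k(k-v),\qquad v\equiv\frac{\phi'}F . \tag{3}
$$

For $k<0$ we take $A$ to be the complex conjugate of the usual mode function. The Bogoliubov coefficients

$$
\alpha=\sqrt{\frac{|k|}2}\left(A+\frac{iA'}k\right),\qquad 
\beta=\sqrt{\frac{|k|}2}\left(A-\frac{iA'}k\right) \tag{4}
$$

start at $\alpha=1$, $\beta=0$ and evolve according to

$$
\alpha'=-ik\alpha+\frac{iv}2(\alpha+\beta),\qquad 
\beta'=ik\beta-\frac{iv}2(\alpha+\beta). \tag{5}
$$

The occupation number is $n_k=|\beta|^2=|\alpha|^2-1$, and we write $L_k\equiv\ln(1+n_k)$. The energy density in modes with physical momentum $p=|k|/a$ below $\Lambda$, and its share of the total, are

$$
\rho_A=\frac1{2\pi^2a^4}\int_{|k|<a\Lambda}dk\,|k|^3n_k,\qquad \Omega_A=\frac{\rho_A}{3M^2H^2}. \tag{6}
$$

As usual, the cutoff is placed above the amplified modes and removes the divergent vacuum polarization.

When back-reaction is neglected, the background obeys

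$$
\ddot\phi+3H\dot\phi+V_\phi=0,\qquad 3M^2H^2=\tfrac12\dot\phi^2+V, \tag{7}
$$

so that

$$
\epsilon\equiv-\frac{\dot H}{H^2}=\frac{\dot\phi^2}{2M^2H^2},\qquad |v|=g\sqrt{2\epsilon}\;aH . \tag{8}
$$

We say that preheating sets in when $\Omega_A$, computed on this background, becomes of order one.

Two limits are well known. During small oscillations about a minimum of mass $m$, each mode crosses a narrow band at $p=m/2$. Integrating the growth rate across the band [1, 12] gives, in our variables,

$$
L_k\approx\frac{3\pi}4\,\frac{g^2H}m , \tag{9}
$$

with $H$ evaluated at the crossing. At strong coupling, modes grow while $Q<0$, and the WKB estimate [5, 13] is $L_k\approx S_k$, where

$$
S_k=2\int d\eta\,\sqrt{[k(v-k)]_+}\,,\qquad [x]_+\equiv\max(x,0). \tag{10}
$$

The full WKB expression also contains interference factors between successive unstable intervals, which vanish at particular momenta. We will not assume either estimate.

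We will instead use a rigorous inequality. Define $d_k\ge0$ by $n_k=\sinh^2(d_k/2)$, so that

$$
n_k\le|\alpha\beta|\le\tfrac14e^{d_k},\qquad L_k\le\min\left(d_k,\tfrac14d_k^2\right). \tag{11}
$$

Then for any positive Lipschitz function $\omega(\eta)$ on $[\eta_a,\eta_b]$,

$$
d_k(\eta_b)\le d_k(\eta_a)+\left|\ln\frac{\omega(\eta_a)}{|k|}\right|+\left|\ln\frac{\omega(\eta_b)}{|k|}\right|
+\int_{\eta_a}^{\eta_b}d\eta\left(\frac{|\omega'|}\omega+\left|\omega-\frac Q\omega\right|\right). \tag{12}
$$

This is the bound of [11] with the endpoint terms kept. To check it, note that $e^{d_k/2}=|\alpha|+|\beta|$ is the norm of the matrix that evolves $(|k|^{1/2}A,|k|^{-1/2}A')$. Passing to $(\omega^{1/2}A,\omega^{-1/2}A')$, or back, is a rescaling of norm $\exp(\frac12|\ln(\omega/|k|)|)$. The evolution of the new vector has a generator whose symmetric part has eigenvalues $\pm\frac12[(\omega'/\omega)^2+(\omega-Q/\omega)^2]^{1/2}$. Multiplying the norms gives (12).

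## III. Preheating at Arbitrary Coupling

### A. Sum Rules

In this subsection $v(\eta)$ is any smooth real function with $v(\eta_0)=0$, and we examine the spectrum at a later time $\eta_1$.

Because both helicities are described by one equation, we can continue in $k$. The solutions of (5) are entire functions of $k$, and they satisfy

$$
\left(|\alpha|^2-|\beta|^2\right)'=2\,{\rm Im}\,k\,\left(|\alpha|^2+|\beta|^2\right). \tag{13}
$$

Hence $|\alpha|^2\ge1+|\beta|^2$ for ${\rm Im}\,k\ge0$. However strong the tachyonic instability may be, $\alpha$ has no zeros in the upper half plane, and $r=\beta/\alpha$ is analytic there with $|r|<1$.

Equation (5) gives $(\ln\alpha)'=-ik+\frac{iv}2(1+r)$. For real $k$ we therefore have $L_k=2\,{\rm Re}\,W(k)$, where

$$
W(k)=\frac i2\int_{\eta_0}^{\eta_1}v\,r\,d\eta,\qquad r'=2ikr-\frac{iv}2(1+r)^2 . \tag{14}
$$

We need $W$ at large $|k|$ in the closed upper half plane. Direct substitution shows that

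$$
\tilde r=\frac v{4k}+\frac{v^2-iv'}{8k^2}+\frac{5v^3-12ivv'-4v''}{64k^3} \tag{15}
$$

solves the equation for $r$ up to $O(k^{-3})$. The difference $z=r-\tilde r$ thus obeys

$$
z'=\left[2ik-\frac{iv}2(2+r+\tilde r)\right]z+O(k^{-3}). \tag{16}
$$

Initially $z=O(k^{-2})$, because $v(\eta_0)=0$. The real part of the bracket is bounded above, since ${\rm Im}\,k\ge0$ and $|r|<1$. Grönwall's inequality then gives $z=O(k^{-2})$, uniformly in $\eta$ and $\arg k$.

It follows that $z'=(2ik-iv)z+O(k^{-3})$. Multiplying by any smooth function $f$ and integrating by parts,

$$
2ik\int fz\,d\eta=\big[fz\big]_{\eta_0}^{\eta_1}-\int(f'-ivf)\,z\,d\eta+O(k^{-3}). \tag{17}
$$

Thus $\int fz\,d\eta=O(k^{-3})$ for every smooth $f$. If $f$ vanishes at both ends, we may apply this estimate to the right-hand side of (17), which improves it to $O(k^{-4})$.

Now set $f=v$ and define

$$
J_n=\int_{\eta_0}^{\eta_1}v^n\,d\eta,\qquad K=\int_{\eta_0}^{\eta_1}v'^2\,d\eta . \tag{18}
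$$

At a general time we obtain

$$
W=\frac{iJ_2}{8k}+\frac{2iJ_3+v(\eta_1)^2}{32k^2}+O(k^{-3}). \tag{19}
$$

At a turning point of the inflaton, where $v(\eta_1)=0$, we obtain one more term,

$$
W=i\left[\frac{J_2}{8k}+\frac{J_3}{16k^2}+\frac{5J_4+4K}{128k^3}\right]+O(k^{-4}). \tag{20}
$$

Finally, we integrate $k^jW$ over $[-R,R]$ for $j=0,1,2$, and deform the contour into the upper semicircle. A term $c/k$ in the integrand contributes $-i\pi c$. The terms with non-negative powers of $k$ have imaginary coefficients, so they do not contribute to the real part. The remainder vanishes as $R\to\infty$. We arrive at the sum rules

$$
\int_{-\infty}^\infty L_k\,dk=\frac\pi4J_2, \tag{21}
$$

$$
\int_{-\infty}^\infty k\,L_k\,dk=\frac\pi8J_3, \tag{22}
$$

$$
\int_{-\infty}^\infty k^2L_k\,dk=\frac\pi{64}\,(5J_4+4K). \tag{23}
$$

The first is Eq. (1) and holds at all times. The second holds at all times as a symmetric limit, and measures the asymmetry between the helicities. The third holds at turning points.

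The connection with [9] provides a check. Removing the phases $e^{\pm i\phi/2F}$ from $\alpha$ and $\beta$ turns (5) into the self-adjoint Zakharov–Shabat system with potential $q=\frac i2ve^{-i\phi/F}$. The right-hand sides of (21)–(23) are proportional to the norm, momentum and energy of the associated nonlinear Schrödinger field. For example, (23) equals $\frac\pi4\int(|q'|^2+|q|^4)\,d\eta$.

To lowest order in $v$, Eq. (21) is Parseval's identity for $\int n_k\,dk$. Thus perturbation theory gives this integral exactly at every coupling, once $n_k$ is replaced by $\ln(1+n_k)$. Since we have not used the inflaton's equation of motion, the sum rules also hold with homogeneous back-reaction.

On the background (7) we can use $\dot\phi^2=-2M^2\dot H$ to eliminate the inflaton altogether,

$$
\int_{-\infty}^\infty L_k\,dk=\frac{\pi g^2}2\int_{H_1}^{H_0}a\,dH . \tag{24}
$$

The potential enters only through the expansion history. During matter domination, the right-hand side grows at the average rate $\frac{3\pi}4g^2aH^2$. The two narrow bands at $k=\pm am/2$ together sweep momenta at the rate $maH$, and the ratio of these rates reproduces (9).

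### B. Planck-Suppressed Couplings

We now return to the regime studied in [3], working on the exact background (7). We assume only that

$$
V\ge0,\qquad V_\phi^2\le2m^2V \tag{25}
$$

along the trajectory. Any non-negative potential with $V_{\phi\phi}\le m^2$ everywhere has this property, because $0\le V(\phi-V_\phi/m^2)\le V-V_\phi^2/2m^2$. Examples are the quadratic, cosine, $\tanh^2$ and monodromy ($\sqrt{1+\phi^2/\phi_c^2}-1$) potentials, with $m$ the mass at the minimum.

Condition (25) limits the speed of the inflaton. Since $3H\ge\sqrt{3V}/M$,

$$
\frac{d|\dot\phi|}{dt}\le\sqrt V\left(\sqrt2\,m-\frac{\sqrt3\,|\dot\phi|}M\right),
$$

so a field released from rest never exceeds $|\dot\phi|=\sqrt{2/3}\,mM$. We also have $|V_\phi|\le\sqrt6\,mMH$ and $dv/dN=-(a/F)(V_\phi/H+2\dot\phi)$. Therefore

$$
|v|\le ua,\qquad\left|\frac{dv}{dN}\right|\le5ua,\qquad u\equiv\sqrt{\tfrac23}\;gm . \tag{26}
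$$

Consider first a mode whose physical momentum satisfies $p\ge2u$. Its $Q$ has always been positive, so we may choose $\omega=\sqrt Q$ in (12). Then $|d\ln\omega|=|dv|/(2|k-v|)\le5u\,dN/[2(p-u)]$, and

$$
d_k\le\frac12\ln\frac p{p-u}+\frac52\int_p^\infty\frac{u\,d\tilde p}{\tilde p(\tilde p-u)}=3\ln\frac p{p-u}\le\ln8 . \tag{27}
$$

These modes always have $n_k<2$. Any constant cutoff $\Lambda\ge2u$ therefore includes all the significantly amplified modes.

A mode with $p=\Lambda e^{-\Delta}$ crossed the cutoff $\Delta$ e-folds earlier. For its subsequent evolution we choose $\omega=|k|$, which reduces the integrand of (12) to $|v|$. By (8), $d_k\le\ln8+g\int_{N-\Delta}^N\sqrt{2\epsilon}\,d\tilde N$. Setting $\epsilon=0$ before $\eta_0$ extends this to modes that started below the cutoff. Inserting it into (6) and using (11), we find

$$
\rho_A\le\frac{2\Lambda^4}{\pi^2}\int_0^\infty d\Delta\,\exp\left[-4\Delta+g\int_{N-\Delta}^N\sqrt{2\epsilon}\,d\tilde N\right]. \tag{28}
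$$

The exponent displays a competition between redshift and amplification. Because $V\ge0$ implies $\epsilon\le3$, redshift always wins if $g$ is small enough:

$$
\rho_A\le\frac{2\Lambda^4}{\pi^2\,(4-\sqrt6\,g)}\qquad\text{for}\quad g<\frac4{\sqrt6}\approx1.63 . \tag{29}
$$

This holds at all times, during and after inflation, for every potential that satisfies (25).

For $F=M$ and $\Lambda=2u$, Eq. (29) gives $\rho_A<0.93\,m^4$. With $m=6\times10^{-6}M$, the gauge field then holds less than one percent of the energy as long as $H>4\times10^{-5}m$. In a quadratic potential this covers more than two thousand oscillations.

The same argument limits how quickly preheating can proceed at any coupling. For $0<b<4$ we have $g\sqrt{2\epsilon}\le b+g^2\epsilon/2b$. While $H\ge u/b$ the last term can be dropped, because $g\sqrt{2\epsilon}\le u/H$ by (8) and (26). Since $\epsilon\,dN=-d\ln H$, Eq. (28) yields

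$$
\rho_A\le\frac{2\Lambda^4}{\pi^2(4-b)}\,\max\left\{1,\left(\frac u{bH}\right)^{g^2/2b}\right\}. \tag{30}
$$

For instance, with $g=b=3$, $\Lambda=2u$ and the same mass, $\Omega_A$ stays below one percent while $H>m/90$.

These bounds also control the source $\langle{\bf E}\cdot{\bf B}\rangle/F$ that we neglected in (7). The contribution of the modes below the cutoff to $|\langle{\bf E}\cdot{\bf B}\rangle|$ is at most (6) with $n_k$ replaced by $|\alpha\beta|$. By (11), it obeys (28)–(30) as well.

### C. Intermediate Couplings

An inequality such as (12) can never show that particles are actually produced. The sum rules can, because they fix both the area under $L_k$ and its width. At a turning point, the distribution proportional to $L_k$ has mean and variance

$$
\bar k=\frac{J_3}{2J_2},\qquad\sigma^2=\frac{5J_4+4K}{16J_2}-\bar k^2 . \tag{31}
$$

Let $P(k)=1-(k-\bar k)^2/3\sigma^2$. Then $\int PL_k\,dk=\frac23\int L_k\,dk$, and replacing $P$ by $[P]_+$ can only increase the left-hand side. Denote by angle brackets the average with weight $[P]_+$, whose integral is $4\sigma/\sqrt3$. It follows that

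$$
\max_kL_k\ge\langle L_k\rangle\ge L_*\equiv\frac{\pi J_2}{8\sqrt3\,\sigma}. \tag{32}
$$

A top-hat profile saturates this inequality, and for a semicircular profile $L_*$ is about $91\%$ of the true maximum.

To bound the energy we also need $\langle\ln|k|\rangle$. The weight of any interval centred on the origin is largest when $\bar k=0$. Hence $\langle\ln|k|\rangle$ is smallest in that case, where it equals $\ln(\sqrt3\sigma)-4/3$. Jensen's inequality now gives $\int[P]_+|k|^3e^{L_k}dk\ge12\sigma^4e^{L_*-4}$. Since $[P]_+\le1$, and $[P]_+$ vanishes for $|k|>k_*\equiv|\bar k|+\sqrt3\sigma$, any cutoff with $a\Lambda\ge k_*$ has

$$
\rho_A\ge\frac1{\pi^2a^4}\left(6\sigma^4e^{L_*-4}-\frac{k_*^4}4\right). \tag{33}
$$

This is a sufficient criterion for preheating that involves four integrals over the background and no mode functions. Like the sum rules, it holds on any smooth homogeneous trajectory.

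For the potentials (25) and the background (7) we can make $L_*$ explicit. Let $k_e$ be the maximum of $aH$, reached at the end of inflation, and let $\eta_1$ be a later turning point with $a_1H_1\le k_e/2$. We have

$$
J_2=2g^2\int\epsilon\,aH\,dN,\qquad \frac{d(aH)}{dN}=(1-\epsilon)\,aH .
$$

Keeping only the part of the integral after the maximum, and using $\epsilon\ge\frac32(\epsilon-1)$, gives $J_2\ge3g^2(k_e-a_1H_1)\ge\frac32g^2k_e$. The same relations give $\int aH\,dN\le J_2/2g^2+a_1H_1\le5J_2/6g^2$. Then (26) and (8) imply

$$
K\le25u^2a_1^2\int aH\,dN\le\frac{125}9m^2a_1^2J_2,\qquad J_4\le6g^2k_e^2J_2 .
$$

Substituting into (31) and (32), we obtain

$$
\max_k\,\ln(1+n_k)\ge L_*\ge\frac{g^2}{\sqrt{17g^2+31\,(ma_1/k_e)^2}} . \tag{34}
$$

The constants are not optimal. Nevertheless, this one formula contains both the $g^2$ scaling of narrow resonance and the linear scaling of the tachyonic regime. No choice of potential in the class (25) can avoid exponential production once $g\gg\max(1,ma_1/k_e)$.

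### D. Strong Couplings

At large $g$ the upper and lower bounds can be made to meet. We fix a background and a final time $\eta_1$, and write $v=gw$ with $w=\phi'/M$. We no longer need (25). We assume only that $w$ is smooth, not identically zero, and has a finite number $\nu$ of intervals of monotonicity. Constants implied by $O(\cdot)$ depend on this background but not on $g$.

The WKB exponent (10) takes the form $S_k=g\,s(k/g)$, where

$$
s(\kappa)=2\int_{\eta_0}^{\eta_1}d\eta\,\sqrt{[\kappa(w-\kappa)]_+}\,,\qquad s_{\max}\equiv\max_\kappa s(\kappa).
$$

At each instant, the square root in (10) is a semicircle of diameter $|v|$ as a function of $k$. Its area is $\pi v^2/8$, and so

$$
\int S_k\,dk=\frac\pi4J_2=\int L_k\,dk . \tag{35}
$$

The WKB exponent exhausts the sum rule exactly. If $L_k$ cannot exceed $S_k$ by much, it therefore cannot fall much below it on average.

Let $v_m=\max|v|$ and $0<\delta\le1/2$. In (12) we choose $\omega=|k|\max(|1-v/k|,\delta)^{1/2}$. The term $|\omega-Q/\omega|$ vanishes when $1-v/k\ge\delta$, and equals $2\sqrt{-Q}$ when $1-v/k\le-\delta$. In between, it is at most $2|k|\sqrt\delta\le4|v|\sqrt\delta$.

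The ratio $\omega^2/k^2$ lies between $\delta$ and $1+v_m/|k|$, and it changes direction at most once on each interval where $v$ is monotonic. Hence

$$
d_k\le S_k+4\sqrt\delta\int_{|1-v/k|<\delta}|v|\,d\eta+(\nu+1)\ln\frac{1+v_m/|k|}\delta . \tag{36}
$$

For $|k|\ge2v_m$ we have $\omega=\sqrt Q$ and $|\omega'|/\omega\le|v'/k|$, which gives the better bound

$$
d_k\le(2\nu+1)\frac{v_m}{|k|} . \tag{37}
$$

We now integrate the error terms over $k$, taking $\delta=g^{-2/3}$. At fixed time, the momenta with $|1-v/k|<\delta$ fill an interval of length at most $8\delta|v|/3$. The second term of (36) thus integrates to at most $11\,\delta^{3/2}J_2=O(g)$. The third integrates to $O(g\ln g)$ over $|k|<2v_m$. The remaining momenta contribute $O(g)$, by (37) and $L_k\le d_k^2/4$.

Therefore $\int[L_k-S_k]_+dk=O(g\ln g)$. By (35), the negative part of $L_k-S_k$ has the same integral as the positive part, so

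$$
\int|L_k-S_k|\,dk=O(g\ln g), \tag{38}
$$

whereas $\int L_k\,dk$ itself is proportional to $g^2$. Destructive interference can suppress individual momenta, but it cannot change the leading exponent over any fixed fraction of the unstable band.

Let us apply this to the energy, using any cutoff with $a\Lambda\ge2v_m$ that grows at most as a power of $g$. In units set by the background, Eqs. (36) and (37) give $d_k\le gs_{\max}+O(g^{2/3})$ for $|k|\ge1/g$. For $|k|<1/g$, the constant choice $\omega=\sqrt{|k|v_m}$ in (12) gives $d_k\le\ln(v_m/|k|)+O(1)$, so these modes are negligible. Thus $\ln\rho_A\le gs_{\max}+o(g)$, uniformly up to the time $\eta_1$.

For the converse, take any $\gamma>0$. Since $s$ is continuous, there is an interval of $\kappa$, away from zero, on which $s>s_{\max}-\gamma$. The corresponding interval of $k$ has length proportional to $g$. By (38), the mean of $L_k$ over it is at least $g(s_{\max}-\gamma)-O(\ln g)$. Jensen's inequality gives the same lower bound for $\ln\rho_A$ at $\eta_1$. As $\gamma$ is arbitrary, the two bounds agree.

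Finally, write $V=m^2M^2U(\phi/M)$ with the shape $U$ and the initial field value fixed. Changing $m$ only rescales time in (7). It leaves $s_{\max}$ unchanged, while $\rho_A\propto m^4$ and $H^2\propto m^2$. Hence

$$
\Omega_A=\frac{m^2}{M^2}\,\exp\left[g\,s_{\max}+o(g)\right], \tag{39}
$$

with an error term independent of $m$. The critical coupling for preheating by a given stage of the evolution is therefore

$$
g_c=\left(\frac2{s_{\max}}+o(1)\right)\ln\frac Mm\qquad\text{as}\quad \frac mM\to0 . \tag{40}
$$

Precisely, if $g=c\ln(M/m)$, then $\Omega_A\to0$ up to that stage for $c<2/s_{\max}$, and $\Omega_A\to\infty$ for $c>2/s_{\max}$.

The coefficient $s_{\max}$ grows with $\eta_1$, and its limit obeys a universal bound whenever the inflaton settles into a quadratic minimum with $V=0$. Place the minimum at $\phi=0$, and set

$$
\dot\phi=\sqrt6MH\sin\psi,\qquad Y\equiv{\rm sgn}(\phi)\sqrt{2V}=-\sqrt6MH\cos\psi .
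$$

Then $\dot\psi=Y_\phi-\frac32H\sin2\psi$ tends to a positive constant, while $H\to0$. In terms of $x=\kappa/(\sqrt6\,aH)$, the oscillating stage gives

$$
s(\kappa)\ge2\sqrt6\int dN\,\sqrt{[x(\sin\psi-x)]_+}\,,\qquad\frac{d\ln x}{dN}=3\sin^2\psi-1 . \tag{41}
$$

Fix $x_0>0$ and let $\kappa\to0^+$. The stretch $x_0<x<1$ moves to arbitrarily late times. It lasts a bounded number of e-folds, during which $d\psi/dN\to\infty$, so averaging over $\psi$ becomes exact and gives $dN=2\,dx/x$. We then let $x_0\to0$ and use $\int_0^y\sqrt{(y-x)/x}\,dx=\pi y/2$, which yields

$$
\lim_{\eta_1\to\infty}s_{\max}\ge4\sqrt6\cdot\frac\pi2\int_0^{2\pi}\frac{d\psi}{2\pi}\,[\sin\psi]_+=2\sqrt6 . \tag{42}
$$

Whatever the shape of such a potential, a coupling $g=c\ln(M/m)$ with $c>1/\sqrt6$ therefore leads to preheating once $m/M$ is small enough.

The scaling of the threshold with $m$ was estimated in [7] from the slow-roll amplification factor at the end of inflation. That estimate corresponds to $s_{\max}=\sqrt2\,\pi\approx4.44$. Equation (42) shows that the true asymptotic exponent is larger for every potential of this kind, since the oscillations alone supply $2\sqrt6\approx4.90$.

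These statements are asymptotic, and the limit is approached slowly because it requires many strongly tachyonic oscillations. For $m=6\times10^{-6}M$, the leading term $\ln(M/m)/\sqrt6\approx4.9$ lies well below the lattice threshold, so it should not be used as a numerical estimate at that mass.

## IV. Conclusions

An inflaton protected by a shift symmetry is expected to couple to gauge fields, and whether this coupling leads to preheating has so far been decided by approximations and simulations for particular potentials. We have shown that much can be decided exactly. The two helicities combine into one scattering problem with no zeros in the upper half plane, and the spectrum consequently obeys the sum rules (21)–(23). These hold with homogeneous back-reaction, so they also offer an exact test of numerical calculations in that regime.

For Planck-suppressed couplings, Eq. (29) establishes the absence of gauge-field preheating found in [3] and extends it to every non-negative potential of bounded curvature. For $F=M$, the gauge field cannot dominate before $H$ falls to order $m^2/M$. At any coupling, Eqs. (30) and (33) bound the energy transfer from above and below. At strong coupling, Eq. (39) gives the exact growth exponent, and Eqs. (40) and (42) give the critical coupling and a universal bound on it.

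Our explicit bounds are not tight enough to reproduce the lattice threshold $M/F\approx9$ at the observed scale of inflation. We have also treated the inflaton as homogeneous and left out scalar and charged matter. The results therefore concern the onset of preheating. Rescattering, fragmentation of the condensate and the completion of the energy transfer still require a nonlinear treatment.

## References

[1] J. H. Traschen and R. H. Brandenberger, Phys. Rev. D **42**, 2491 (1990); L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. Lett. **73**, 3195 (1994); Phys. Rev. D **56**, 3258 (1997).

[2] K. Freese, J. A. Frieman and A. V. Olinto, Phys. Rev. Lett. **65**, 3233 (1990).

[3] C. Armendariz-Picon, M. Trodden and E. J. West, "Preheating in derivatively-coupled inflation models," arXiv:0707.2177.

[4] W. D. Garretson, G. B. Field and S. M. Carroll, Phys. Rev. D **46**, 5346 (1992); M. M. Anber and L. Sorbo, Phys. Rev. D **81**, 043534 (2010).

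[5] P. Adshead, J. T. Giblin, T. R. Scully and E. I. Sfakianakis, "Gauge-preheating and the end of axion inflation," JCAP **12** (2015) 034, arXiv:1502.06506.

[6] J. R. C. Cuissa and D. G. Figueroa, JCAP **06** (2019) 002, arXiv:1812.03132.

[7] P. Adshead, J. T. Giblin, M. Pieroni and Z. J. Weiner, "Constraining axion inflation with gravitational waves from preheating," arXiv:1909.12842.

[8] D. G. Figueroa, J. Lizarraga, A. Urio and J. Urrestilla, Phys. Rev. Lett. **131**, 151003 (2023); O. Sobol *et al.*, "Nonlinear physics of axion inflation," arXiv:2603.02570; V. Domcke, A. Papageorgiou, M. Peloso and S. Sandner, arXiv:2608.02498.

[9] V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971); V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[10] Y. A. Ageeva and M. A. Stepanov, "Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production," arXiv:2612.00124.

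[11] M. Visser, Phys. Rev. A **59**, 427 (1999); P. Boonserm and M. Visser, "Bounding the Bogoliubov coefficients," arXiv:0801.0610.

[12] T. Moroi and W. Yin, "Particle production from oscillating scalar field and consistency of Boltzmann equation," arXiv:2011.12285.

[13] J. F. Dufaux, G. N. Felder, L. Kofman, M. Peloso and D. Podolsky, JCAP **07** (2006) 006.
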